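# A difficulty for flips in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truncating the stringy $E$-function gives integers $d_t$ which extend Shokurov's difficulty. We prove that, in any dimension, a sequence of kawamata log terminal flips and flops contains finitely many flips if and only if these integers are bounded below, for $t$ less than a constant depending only on the dimension. We do not prove that the lower bound always holds.

## 1. Introduction

Hacon and M<sup>c</sup>Kernan [HM10], together with Birkar and Cascini [BCHM10], showed that kawamata log terminal flips exist. This paper concerns the question which their work leaves open:

**Conjecture 1.1.** *There is no infinite sequence of kawamata log terminal flips.*

The conjecture is known in the general type and big boundary cases, see [HQZ25] and [Has26]. Recent preprints prove the existence of minimal models [OAI26a], termination with Kähler scaling [HW26], and termination for fourfolds with rational boundary [OAI26b].

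There are two classical approaches to the general case. The first derives (1.1) from two properties of minimal log discrepancies, lower semicontinuity and the ascending chain condition [Sho04]. Landi has announced a proof of the former [Lan26], and the latter is open. The second looks for a *difficulty*, an integer which drops under flips, as in [Sho85] and [AHK07]. Here the trouble is that a flip might increase log discrepancies by arbitrarily small amounts, which no integer would detect.

We remove this obstacle in every dimension. Let $(X,B)$ be a projective kawamata log terminal pair of dimension $n$. Expand Batyrev's stringy $E$-function in descending powers of $uv$, let $e_s$ be the coefficient of $(uv)^{n-s}$, and put
$$
d_t(X,B)=\sum_{s<t}e_s\in\mathbb Z .
$$
The details are in §6. Sequences of flips and flops are defined in §2.

**Theorem 1.2.** *For every $n\geq 2$ there is a constant $c=c(n)$ with the following property. Let $(X_i,B_i)$, $i\in\mathbb N$, be a sequence of flips and flops of dimension $n$, with real coefficients. Then the following are equivalent:*

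1. *Only finitely many steps are flips.*
2. *For every $t\in(0,c)$ the integers $d_t(X_i,B_i)$ are bounded below.*
3. *There is no $t\in(0,c)$ such that $d_t(X_i,B_i)\to-\infty$.*

The proof also gives a geometric constraint:

**Theorem 1.3.** *If a sequence of flips and flops contains infinitely many flips, then there is a resolution $Y\to X_0$ and a subvariety $Z\subset Y$ such that every map $Y\dashrightarrow X_i$ is defined at the generic point of $Z$, but the union of the indeterminacy loci of these maps meets $Z$ in a Zariski dense subset.*

Neither result uses bigness, scaling, termination in lower dimensions, or either of the two conjectures on minimal log discrepancies.

**These results fall short of (1.1).** We have not been able to prove (2) of (1.2) in general, and it is not a formal consequence of the singularities being mild. For example, if $X\subset\mathbb P^6$ is a hypersurface whose only singularities are $\mu$ nodes and $b_6(X)=1$, then $d_4(X,0)=4-\mu$.

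It may help to see the simplest cases. If $X$ is smooth then $d_t(X,0)=\sum_{p<t}h^{p,p}(X)$. If $X$ is terminal then, up to a constant which is unchanged by small birational maps, $d_2(X,0)$ is the number of exceptional divisors of log discrepancy less than two. This is Shokurov's difficulty.

We now describe the proof. Call a real number $t$ *quiet* if from some step onwards no log discrepancy passes from below $t$ to at least $t$. In §6 we show that once $t-1,t-2,\dots$ are quiet, every passage across $t$ lowers $d_t$. Thus lower bounds for the $d_t$ make every level quiet. In §4 we show that the log discrepancies then have only countably many limits. On the other hand, points of unbounded index produce uncountably many limits. So the index is bounded, the log discrepancies lie in a discrete set, and there is no room for infinitely many flips.

The closest earlier work is [HW26], which is based on preprints of OpenAI. Bounding the index by playing a countable set of limits against Theorem 3.1 is their idea, and (4.1) adapts their diagonal argument. They obtain countability from multiplier ideals, using the scaling, whereas we obtain it from the integers $d_t$. The use of stringy invariants to approach termination, by way of a descending chain condition, has been suggested by Yasuda among others. The point of (1.2) is that no chain condition on the exponents is needed.

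## 2. Notation and conventions

We work over $\mathbb C$ and follow [KM98]. We write $\mathbb N=\{0,1,2,\dots\}$.

A *valuation* of a projective variety $X$ means $v=m\cdot\operatorname{ord}_E$, where $E$ is a prime divisor over $X$ and $m$ is a positive integer. Its log discrepancy $A_{X,B}(v)$ is $m$ times that of $E$, and $A_X=A_{X,0}$.

Let $Y\to X$ be a log resolution of a kawamata log terminal pair $(X,B)$. Let $D=\sum_{j\in I}D_j$ be a reduced simple normal crossings divisor containing the exceptional divisors and the strict transform of the support of $B$. If $a_j=A_{X,B}(D_j)>0$, then
$$
A_{X,B}(v)=A_{Y,D}(v)+\sum_j a_j\,v(D_j),\qquad A_{Y,D}(v)\in\mathbb N,\quad v(D_j)\in\mathbb N. \tag{$*$}
$$
In particular $A_{X,B}$ takes finitely many values in any bounded interval. Moreover $A_{X,B}\geq\epsilon A_Y$, where $\epsilon=\min_j\{1,a_j\}$.

A *sequence of flips and flops* is a sequence of birational maps
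$$
(X_0,B_0)\dashrightarrow(X_1,B_1)\dashrightarrow\cdots
$$
of projective $\mathbb Q$-factorial kawamata log terminal pairs with the following properties. Each map is an isomorphism in codimension one, $B_{i+1}$ is the strict transform of $B_i$, and each map is either a $(K_{X_i}+B_i)$-flip or is crepant. A crepant step need not be an elementary flop.

We write $A_i=A_{X_i,B_i}$. By the negativity lemma $A_i\leq A_{i+1}$. If step $i$ is a flip and the centre of $v$ lies in the flipping locus, then $A_i(v)<A_{i+1}(v)$, cf. [KM98, 3.38].

**Definition 2.1.** A valuation $v$ **crosses $t$ at step $i$** if
$$
A_i(v)<t\leq A_{i+1}(v).
$$
The real number $t$ is **quiet** if there are only finitely many steps at which some valuation crosses $t$.

Every $t\leq0$ is quiet.

## 3. Preliminary results

We use two substantial results. The first is due to OpenAI, and we quote it from [HW26, Theorem 4.1]. Divisorial valuations in its statement may have any positive normalisation. If $\zeta=e^{2\pi i\alpha}$, then $\operatorname{angle}(\zeta)$ is the class of $\alpha$ in $\mathbb R/\mathbb Z$.

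**Theorem 3.1.** *Let $(V_k,o_k)$ be a sequence of algebraic Gorenstein kawamata log terminal germs of fixed dimension $n\geq2$. Suppose that a finite cyclic group $G_k$ acts on an affine representative, fixing $o_k$, and that the canonical sheaf has a semi-invariant generator near $o_k$. Pick $\gamma_k\in G_k$.*

*Then, passing to a subsequence, there are a constant $C$, a positive integer $N$ and divisorial valuations $w_k$ centred at $o_k$ such that $A_{V_k}(w_k)\leq C$ and*
$$
w_k(h)\equiv N\operatorname{angle}(\chi(\gamma_k))\pmod{\mathbb Z}
$$
*for every non-zero semi-invariant rational function $h$ of character $\chi$.*

**Lemma 3.2.** *There are constants $C$ and $N$, depending only on $n$, for which the conclusion of (3.1) holds for every single triple $(V,o,\gamma)$.*

*Proof.* We claim there is an integer $M$ such that every triple admits a valuation with both constants at most $M$. Otherwise pick a counterexample for each $M$. This sequence contradicts (3.1).

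If $w$ works with multiplier $N'\leq M$, replace $w$ by $(M!/N')w$. We may then take $N=M!$ and $C=M\cdot M!$. ∎

From now on $C$ and $N$ denote these constants, and $c=C+1$.

The second result is the existence of uniform rational polytopes [HLS19, Theorem 5.6].

**Theorem 3.3.** *Fix $n$ and $b=(b_1,\dots,b_q)\in\mathbb R_{>0}^q$. Let $W$ be the smallest rational affine subspace containing $b$. There is a neighbourhood $U$ of $b$ in $W$ with the following property. If $(X,\sum b_jP_j)$ is a log canonical pair of dimension $n$, where the $P_j$ are effective Weil divisors, then $(X,\sum b'_jP_j)$ is log canonical for every $b'\in U$.*

For the rest of the paper fix a sequence of flips and flops of dimension $n$. Apply (3.3) to the coefficient vector $b$ of $B_0$, and pick a rational simplex in $U$, of dimension $\dim W$, with $b$ in its relative interior. We obtain
$$
B_i=\sum_{l=1}^p r_lB_i^l,\qquad r_l>0,\qquad \sum_l r_l=1,
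$$
where the $r_l$ do not depend on $i$, and the $B_i^l$ are effective $\mathbb Q$-divisors such that $(X_i,B_i^l)$ is log canonical. The $r_l$ are linearly independent over $\mathbb Q$, since a relation would place $b$ in a proper rational affine subspace of $W$. If $B_0$ is rational then simply $p=1$.

Fix a positive integer $d$ such that every $dB_i^l$ is integral, and set
$$
L_i^l=d(K_{X_i}+B_i^l),\qquad A_i^l=A_{X_i,B_i^l}.
$$
Then $A_i=\sum r_lA_i^l$ and $0\leq A_i^l\leq A_{X_i}$.

**Lemma 3.4.** *For every $i$ and every closed point $x\in X_i$ there is a finite subgroup $\Gamma\subset(\mathbb R/\mathbb Z)^p$ such that*

1. *$|\Gamma|\cdot L_i^l$ is Cartier at $x$ for every $l$, and*
2. *for every $g\in\Gamma$ there is a valuation $v$ centred at $x$ such that $A_{X_i}(v)\leq C$ and*
$$
\bigl(dA_i^1(v),\dots,dA_i^p(v)\bigr)\equiv Ng\pmod{\mathbb Z^p}.
$$

*Proof.* We drop the index $i$. Write $K_X=\operatorname{div}\Omega$, where $\Omega$ is a rational $n$-form. Let $P_0=K_X$ and let $P_1,\dots,P_q$ be the components of $B$. Replacing $X$ by an affine neighbourhood of $x$, we may assume that $m_jP_j=\operatorname{div}f_j$ for some positive integers $m_j$ and rational functions $f_j$.

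Let $\pi\colon V\to X$ be the normalisation of $X$ in the field generated by roots $u_j=f_j^{1/m_j}$. It is an abelian cover which is étale in codimension one. Each $u_j$ is semi-invariant and $\operatorname{div}u_j=\pi^*P_j$. The variety $V$ is kawamata log terminal by [KM98, 5.20], and so it is Cohen-Macaulay. The semi-invariant form $\pi^*\Omega/u_0$ generates its canonical sheaf, so that $V$ is Gorenstein.

Pick $o\in V$ over $x$ and let $H$ be its stabiliser. For each $l$ there is a monomial $\eta_l$ in the $u_j$ with divisor $\pi^*L^l$. Let $\chi_l$ be its character, and let $\Gamma$ be the image of
$$
H\longrightarrow(\mathbb R/\mathbb Z)^p,\qquad \gamma\longmapsto\bigl(-\operatorname{angle}\chi_l(\gamma)\bigr)_l .
$$
The function $\eta_l^{|\Gamma|}$ is $H$-invariant, so the pullback of $|\Gamma|L^l$ to $V/H$ is principal. As $V/H\to X$ is étale at the image of $o$, this gives (1).

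Given $g\in\Gamma$, pick $\gamma\in H$ mapping to $g$. Apply (3.2) to the group generated by $\gamma$ to obtain $w$, and let $v$ be the restriction of $w$ to $\mathbb C(X)$. Then $v$ is divisorial and centred at $x$. It is integer valued, since elements of $\mathbb C(X)$ have trivial character. As $\pi$ is étale in codimension one, $A_X(v)=A_V(w)\leq C$. Finally, if $v=m\cdot\operatorname{ord}_E$, then
$$
dA^l(v)=dm(1+\operatorname{ord}_E\Omega)-w(\eta_l)\equiv-N\operatorname{angle}\chi_l(\gamma)\pmod{\mathbb Z},
$$
which is (2). ∎

## 4. Limits of log discrepancies

Fix a tower of birational morphisms of smooth projective varieties
$$
\cdots\longrightarrow Y_2\longrightarrow Y_1\longrightarrow Y_0
$$
such that $Y_s\to X_s$ is a log resolution of $(X_s,B_s)$. Let $\mathcal Q_M$ be the finite set of exceptional prime divisors of $Y_M\to X_0$.

A *type* $\tau$ consists of an integer $M\geq0$, a value $\alpha$ of $A_0$, and natural numbers $c_Q$ for $Q\in\mathcal Q_M$. There are countably many types. Put
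$$
\ell_s(\tau)=\alpha+\sum_{Q\in\mathcal Q_M}c_Q\bigl(A_s(Q)-A_0(Q)\bigr).
$$
This is non-decreasing in $s$. Let $\ell_\infty(\tau)\in(0,\infty]$ be its limit.

**Lemma 4.1.** *Let $v_k$ be a sequence of valuations such that $A_0(v_k)$ is bounded. Passing to a subsequence, there is a type $\tau=(M,\alpha,(c_Q))$ with the following properties, where $Z_k$ is the centre of $v_k$ on $Y_M$:*

1. *For each $s$, the map $Y_M\dashrightarrow X_s$ is defined at the generic point of $Z_k$ for all sufficiently large $k$.*
2. *For any $s$ and $k$, if this map is defined at the generic point of $Z_k$ then $A_s(v_k)=\ell_s(\tau)$.*

*Proof.* By $(*)$ the numbers $A_{Y_0}(v_k)$ are at most some constant $C'$. The integers
$$
v_k(K_{Y_s/Y_0})=A_{Y_0}(v_k)-A_{Y_s}(v_k)
$$
lie in $[0,C']$ and are non-decreasing in $s$. Passing to a diagonal subsequence, for each $s$ they equal an integer $\beta_s$ for $k\gg0$. The sequence $\beta_s$ is bounded and non-decreasing, so there is an $M$ such that $\beta_s=\beta_M$ for all $s\geq M$.

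Fix $s\geq M$. Then $v_k(K_{Y_s/Y_M})=0$ for $k\gg0$. The support of $K_{Y_s/Y_M}$ is the exceptional locus of $Y_s\to Y_M$, so this morphism is an isomorphism over the generic point of $Z_k$. This gives (1) for $s\geq M$. For $s<M$ the map is a morphism.

If $Q\in\mathcal Q_M$ then
$$
0\leq v_k(Q)\leq \frac{A_{Y_M}(v_k)}{\operatorname{lct}(Y_M,Q)}\leq\frac{C'}{\operatorname{lct}(Y_M,Q)}.
$$
Passing to a further subsequence, we may therefore assume that $v_k(Q)=c_Q$ and $A_0(v_k)=\alpha$ are independent of $k$.

Let $U\subset Y_M$ be the domain of definition of $Y_M\dashrightarrow X_s$. As $X_0\dashrightarrow X_s$ is small, the pullback of $K_{X_0}+B_0$ to $U$ minus the pullback of $K_{X_s}+B_s$ is
$$
F=\sum_{Q\in\mathcal Q_M}\bigl(A_s(Q)-A_0(Q)\bigr)Q|_U .
$$
If $Z_k$ meets $U$ then $A_s(v_k)-A_0(v_k)=v_k(F)$, which is (2). ∎

Let $\Lambda\subset[0,C]$ be the set of those limits of sequences $A_{i_k}(v_k)$ which lie in $[0,C]$, where $i_k\to\infty$ and the $v_k$ are valuations.

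**Lemma 4.2.** *If the quiet numbers are dense in $(0,c)$ then $\Lambda$ is countable.*

*Proof.* Let $\lambda=\lim A_{i_k}(v_k)\in\Lambda$. As $A_0(v_k)\leq A_{i_k}(v_k)$, we may apply (4.1) to obtain a type $\tau$. For fixed $s$ and $k\gg0$ we have
$$
\ell_s(\tau)=A_s(v_k)\leq A_{i_k}(v_k),
$$
so that $\ell_\infty(\tau)\leq\lambda$.

Suppose that the inequality is strict. Pick a quiet $t$ with $\ell_\infty(\tau)<t<\lambda$, and pick $s$ such that no valuation crosses $t$ at any step $i\geq s$. For $k\gg0$ we have $A_s(v_k)=\ell_s(\tau)<t$. It follows that $A_{i_k}(v_k)<t$, and so $\lambda\leq t$, a contradiction.

Thus $\lambda=\ell_\infty(\tau)$, and there are only countably many types. ∎

## 5. Boundedness of the index

This section is devoted to:

**Theorem 5.1.** *If the quiet numbers are dense in $(0,c)$ then only finitely many steps are flips.*

We first bound the index.

**Lemma 5.2.** *Under the hypothesis of (5.1) there is a positive integer $R$ such that $RL_i^l$ is Cartier for all $i$ and $l$.*

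*Proof.* Suppose not. Then there are $i_k\to\infty$ and closed points $x_k\in X_{i_k}$ such that the orders of the groups $\Gamma_k$ given by (3.4) tend to infinity. Passing to a subsequence, the $\Gamma_k$ converge in the Hausdorff metric to a closed subgroup $\Gamma$ of $(\mathbb R/\mathbb Z)^p$.

The group $\Gamma$ is infinite. Indeed, suppose it is finite, and fix a sufficiently small neighbourhood $O$ of zero. For $k\gg0$ the set $\Gamma_k\cap O$ is a subgroup of $\Gamma_k$ of index at most $|\Gamma|$. As $O$ contains no non-trivial subgroup, $|\Gamma_k|\leq|\Gamma|$, a contradiction. Thus $\Gamma$ contains a circle, that is, the image of $\mathbb Ru$ for some non-zero $u\in\mathbb Z^p$.

Let $\theta$ be any real number. Pick $g_k\in\Gamma_k$ converging to the class of $\theta u$, and let $v_k$ be the valuations given by (2) of (3.4). Since $0\leq A_{i_k}^l(v_k)\leq C$, along a subsequence there is a $z\in\mathbb Z^p$ such that
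$$
dA_{i_k}^l(v_k)\longrightarrow N\theta u_l+z_l\qquad\text{for every } l.
$$
Therefore
$$
\frac{N\theta}{d}\sum_l r_lu_l+\frac1d\sum_l r_lz_l=\lim A_{i_k}(v_k)\in\Lambda .
$$
Now $\sum r_lu_l\neq0$, as the $r_l$ are linearly independent over $\mathbb Q$. Since $\mathbb Z^p$ is countable, and $\Lambda$ is countable by (4.2), $\theta$ belongs to a fixed countable set. This is absurd, as $\theta$ is arbitrary. ∎

*Proof of (5.1).* By (5.2), $dR\,A_i^l(v)\in\mathbb N$ for all $i$, $l$ and $v$. Hence every $A_i(v)$ belongs to
$$
S=\frac1{dR}\sum_l r_l\mathbb N .
$$
As every $r_l$ is positive, $S$ meets each bounded interval in a finite set.

Suppose that infinitely many steps are flips. For each such step $i$, pick a closed point of the flipping locus and apply (2) of (3.4) with $g=0$. We obtain a valuation $v_i$ such that
$$
A_i(v_i)\leq C\qquad\text{and}\qquad A_i(v_i)<A_{i+1}(v_i).
$$
For infinitely many $i$ the number $A_i(v_i)$ equals a fixed $a\in S\cap[0,C]$. Let $a'$ be the smallest element of $S$ greater than $a$. At each of these steps $v_i$ crosses every $t\in(a,a')$. Thus $(a,\min\{a',c\})$ is a non-empty interval containing no quiet number, a contradiction. ∎

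## 6. The difficulty

Let $(X,B)$ be a projective kawamata log terminal pair of dimension $n$, and let $(Y,D)$ and $a=(a_j)_{j\in I}$ be as in §2. For $J\subset I$ put
$$
D_J^\circ=\bigcap_{j\in J}D_j\setminus\bigcup_{j\notin J}D_j .
$$
Let $E(\,\cdot\,;u,v)$ denote the Hodge-Deligne polynomial, for cohomology with compact supports. For $m\in\mathbb N^I$ let $J(m)$ be the support of $m$. The *stringy $E$-function* is
$$
E_{\rm st}(X,B)=\sum_{J\subset I}E(D_J^\circ)\prod_{j\in J}\frac{uv-1}{(uv)^{a_j}-1}
=\sum_{m\in\mathbb N^I}E(D_{J(m)}^\circ)(uv-1)^{|J(m)|}(uv)^{-\langle m,a\rangle}.
$$
It does not depend on the choice of $(Y,D)$ [Bat99]. The same is true with real coefficients. Indeed, for one log smooth model dominating another, the equality of the two expressions holds for all positive rational log discrepancies on the lower model, and hence is an identity of rational functions in $u$, $v$ and the $(uv)^{a_j}$.

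Let $\nu_{m,k}$ be the coefficient of $(uv)^{n-k}$ in $E(D_{J(m)}^\circ)(uv-1)^{|J(m)|}$. This polynomial is the Hodge-Deligne polynomial of $D_{J(m)}^\circ\times(\mathbb C^*)^{|J(m)|}$, which is empty or of pure dimension $n$. Thus $\nu_{m,k}=0$ unless $k\in\{0,\dots,n\}$, and $\nu_{m,0}$ is the number of components of $D_{J(m)}^\circ$.

**Definition 6.1.** The **difficulty at level $t$** is
$$
d_t(X,B)=\sum_{\langle m,a\rangle+k<t}\nu_{m,k}.
$$

The sum is finite, as every $a_j$ is positive. It is the sum of the coefficients of $(uv)^{n-s}$ in $E_{\rm st}(X,B)$ over $s<t$, so it depends only on $(X,B)$.

**Lemma 6.2.** *Suppose that at step $i$ no valuation crosses any of the numbers $t-1,t-2,\dots$. Then*
$$
d_t(X_{i+1},B_{i+1})\leq d_t(X_i,B_i),
$$
*and the inequality is strict if some valuation crosses $t$ at step $i$.*

*Proof.* Choose one $(Y,D)$ for both pairs, and let $a\leq a'$ be the two vectors of log discrepancies. Call $(m,k)\in\mathbb N^I\times\mathbb N$ *active* if $D_{J(m)}^\circ\neq\emptyset$ and
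$$
\langle m,a\rangle+k<t\leq\langle m,a'\rangle+k.
$$
By definition,
$$
d_t(X_i,B_i)-d_t(X_{i+1},B_{i+1})=\sum_{(m,k)\text{ active}}\nu_{m,k}. \tag{$\dagger$}
$$

Suppose that $(m,k)$ is active, so that $m\neq0$. Let $w$ be the monomial valuation with weights $m$ at the generic point of a component of $D_{J(m)}^\circ$. It is a valuation in the sense of §2, and
$$
A_i(w)=\langle m,a\rangle,\qquad A_{i+1}(w)=\langle m,a'\rangle.
$$
Thus $w$ crosses $t-k$, and so $k=0$ by hypothesis. It follows that every term of $(\dagger)$ is a positive integer.

Now suppose that $v$ crosses $t$. Put $m=(v(D_j))_j$ and $k=A_{Y,D}(v)$. The generic point of the centre of $v$ belongs to $D_{J(m)}^\circ$, and $(*)$ shows that $(m,k)$ is active. The sum $(\dagger)$ is therefore non-empty. ∎

## 7. Proofs of (1.2) and (1.3)

*Proof of (1.2).* A crepant step does not change $d_t$, as one sees on a common log resolution. Thus (1) implies (2), and it is clear that (2) implies (3).

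Suppose that (1) fails. By (5.1) some $t_0\in(0,c)$ is not quiet. Let $t$ be the smallest of the numbers $t_0,t_0-1,t_0-2,\dots$ which is not quiet. Then $t\in(0,c)$.

The numbers $t-1,t-2,\dots$ are quiet, and only finitely many of them are positive. So the hypothesis of (6.2) holds for all $i\gg0$, and the integers $d_t(X_i,B_i)$ are eventually non-increasing. As $t$ is not quiet, they decrease strictly infinitely often. Hence they tend to $-\infty$, and (3) fails. ∎

*Proof of (1.3).* By (5.1) some number $t$ is not quiet. Pick valuations $v_k$ which cross $t$ at steps $i_k\to\infty$. As $A_0(v_k)<t$, we may apply (4.1). Let $\tau$ be the resulting type, let $Y=Y_M$, and let $Z_k\subset Y$ be the centre of $v_k$.

For fixed $s$ and $k\gg0$ we have
$$
\ell_s(\tau)=A_s(v_k)\leq A_{i_k}(v_k)<t.
$$
Thus $\ell_s(\tau)<t$ for every $s$. On the other hand $A_{i_k+1}(v_k)\geq t$. By (2) of (4.1), $Z_k$ is contained in the indeterminacy locus of $Y\dashrightarrow X_{i_k+1}$.

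Let $Z$ be minimal among the closed subsets of $Y$ which contain $Z_k$ for infinitely many $k$. Then $Z$ is irreducible, and the union of those $Z_k$ which it contains is dense in $Z$. By (1) of (4.1), each map $Y\dashrightarrow X_s$ is defined at some point of $Z$, and hence at its generic point. ∎
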